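\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\Q{\ensuremath{\mathbb{Q}}}
\def\C{\ensuremath{\mathbb{C}}}
\def\A{\ensuremath{\mathbb{A}}}
\def\R{\ensuremath{\mathbb{R}}}
\def\G{\ensuremath{\mathbb{G}}}
\def\M{\mathfrak{M}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym\,}}
\def\<{\ensuremath{\langle}}
\def\>{\ensuremath{\rangle}}
\def\PP{P\!P}

\begin{document}

\title{Equivariant Chow cohomology of singular hypertoric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We compute the equivariant Chow cohomology ring of every complex hypertoric variety, with integer coefficients and with no genericity assumption on the parameters. It is a ring of piecewise polynomial functions, cut out of the cohomology of the fixed points by congruences of Goresky-Kottwitz-MacPherson type. We also show that, over any field, Chow cohomology is unchanged by retraction to the core of a contracting action and by pullback to an affine bundle. The last statement answers a question of Payne.
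\end{abstract}

Payne proved that the equivariant Chow cohomology of a toric variety is the ring of integral piecewise polynomial functions on its fan, however bad the singularities may be \cite{Payne}. For hypertoric varieties he obtained a similar description at regular values of the moment map. Those varieties have only quotient singularities, and they are affine bundles over toric prevarieties. At other values the singularities are much worse. The affine bundle is no longer available, and the variety is in general not proper over any toric variety with the same torus.

The main purpose of this note is to treat all values of the parameters. Let $T' \subset T^n = (\C^*)^n$ be a subtorus, and let $T = T^n/T'$ have dimension $d$. We have dual exact sequences of cocharacter and character lattices
\[
0 \rightarrow N' \rightarrow \Z^n \rightarrow N \rightarrow 0, \qquad 0 \rightarrow M \rightarrow \Z^n \rightarrow M' \rightarrow 0.
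\]
Let $v_i \in N$ and $u_i \in M'$ be the images of the standard basis vector $e_i$. The torus $T^n$ acts on $\C^n \times \C^n$ by $t(z,w) = (tz, t^{-1}w)$, and the moment map for $T'$ is
\[
\mu(z,w) = \sum_i z_i w_i \, u_i \in M'_\C.
\]
For $\alpha \in M'$ and $\lambda \in M'_\C$, the hypertoric variety $\M_{\alpha,\lambda}$ is the GIT quotient $\mu^{-1}(\lambda) /\!/_\alpha\, T'$. It carries an action of $T$.

Let $\Delta_{\alpha,\lambda}$ be the simplicial complex of subsets $I \subset \{1, \ldots, n\}$ such that both $\alpha$ and $\lambda$ lie in the complex span of $\{u_j : j \notin I\}$. Write $N_I$ for the intersection of $N$ with the linear span of $\{v_i : i \in I\}$, and $M_I$ for the dual lattice. We define
\[
\PP^*(\Delta_{\alpha,\lambda}) = \Big\{ (f_I) \in \bigoplus_{I \in \Delta_{\alpha,\lambda}} \Sym M_I \ : \ f_J = f_I|_{N_J} \mbox{ for } J \subset I \Big\}.
\]
These are the integral piecewise polynomial functions on the space obtained by gluing the vector spaces $(N_I)_\R$ according to inclusions of faces. Such a function is determined by its components at the maximal faces, where $M_I = M$. We will see that the maximal faces correspond bijectively to the $T$-fixed points of $\M_{\alpha,\lambda}$.

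\begin{theorem}\label{main}
For every $\alpha$ and $\lambda$, restriction to the fixed points maps $A^*_T(\M_{\alpha,\lambda})$ isomorphically onto $\PP^*(\Delta_{\alpha,\lambda})$.
\end{theorem}

\noindent If $\lambda$ is a regular value, then $\Delta_{\alpha,\lambda}$ consists of the sets that index linearly independent collections of the $v_i$, and we recover the corollary to \cite[Theorem 5]{Payne}. In general, as the proof shows, the image is defined by congruences $f_I \equiv f_{I'}$ modulo primitive characters. There is one congruence for each pair of maximal faces such that $N_{I \cap I'}$ has rank $d-1$. This is an integral analogue of the description in \cite{GKM}.

The classes in Theorem \ref{main} are constructed by means of a general statement that holds over any field. Let $S$ be a separated scheme with an action of the multiplicative monoid $\A^1$, and let $S_0 = \{s : 0 \cdot s = s\}$. The basic example is an affine cone and its vertex.

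\begin{theorem}\label{core}
Let $f : X \rightarrow S$ be a proper $\G_m$-equivariant morphism, and let $C = f^{-1}(S_0)$. Then restriction $A^*(X) \rightarrow A^*(C)$ is an isomorphism. The same holds for $A^*_T$, if a split torus $T$ acts compatibly on $X$ and $S$ and commutes with the given actions.
\end{theorem}

\noindent We call $C$ the core of $X$. The action of $\G_m$ on $X$ need not extend to $\A^1$, and there is usually no morphism from $X$ retracting it onto $C$.

Hypertoric varieties were introduced by Bielawski and Dancer \cite{BD}. Their singular cohomology was computed by Konno in the smooth case \cite{Konno}, and by Hausel and Sturmfels for orbifolds, with rational coefficients \cite{HS}. Hausel and Sturmfels compare a hypertoric orbifold with the Lawrence toric variety containing it, by retracting both onto a common core, and we borrow this idea from them. Harada and Holm described the equivariant cohomology of smooth hypertoric varieties by congruences \cite{HH}. For singular hypertoric varieties, intersection cohomology was studied by Proudfoot and Webster \cite{PW} and by Braden and Proudfoot \cite{BP}. On the Chow side, Gonzales proved localization theorems for the operational rings of complete $T$-linear schemes \cite{Gonzales}. Edidin and Richey proved that the Chow cohomology of an affine cone vanishes in positive degrees \cite{ER}, which is the case of Theorem \ref{core} where $X = S$ and $S_0$ is a point. The comparison of a general fiber with a semiprojective total space, used below for injectivity, is an algebraic version of an argument familiar in singular cohomology \cite{HRV}.

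In the final section we show that every affine bundle induces an isomorphism in Chow cohomology, which was left open in \cite[Section 5]{Payne}. The scope of the note is limited. It completes the hypertoric computation begun in \cite{Payne} and answers that question, but it does not settle any of the major open problems on toric varieties or operational Chow rings. In particular, the question about volume functions in \cite[Remark 1]{Payne} is not addressed.

\section{Preliminaries}

Schemes are of finite type over a field, which is $\C$ whenever hypertoric varieties are discussed. A Chow cohomology class $c \in A^i(X)$ is a collection of homomorphisms
\[
c \, \cap : A_k(Y) \rightarrow A_{k-i}(Y),
\]
one for each morphism $Y \rightarrow X$ and each $k$, commuting with proper pushforward, flat pullback and refined Gysin maps \cite[Chapter 17]{IT}. The equivariant groups are the corresponding groups of the mixed spaces $X_T = (X \times U)/T$ of Edidin and Graham \cite{EG1}. We take $U/T$ to be a product of large projective spaces. If $X$ is smooth, separated and equidimensional, then $A^*_T(X) \cong A_*^T(X)$. If a subtorus $T_1$ acts trivially, then a splitting of $T$ and the projective bundle formula give
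\begin{equation}\label{trivial}
A^*_T(X) \cong A^*_{T/T_1}(X) \otimes A^*_{T_1}(\mathrm{pt}).
\end{equation}

We use three further results.

\vspace{5 pt}

\noindent \emph{Descent} \cite[Theorem 2.3]{Kimura}. Let $\tilde X \rightarrow X$ be proper and equivariant, and suppose that it has an equivariant section over each stratum of some finite invariant stratification of $X$. Then the maps of mixed spaces are envelopes, and the sequence
\[
0 \rightarrow A^*_T(X) \rightarrow A^*_T(\tilde X) \rightarrow A^*_T(\tilde X \times_X \tilde X)
\]
is exact, where the last map is the difference of the two pullbacks. A proper birational toric morphism has such sections over the orbits \cite[Lemma 1]{Payne}, and the hypothesis is preserved by equivariant base change.

\vspace{5 pt}

\noindent \emph{Localization} \cite{Brion, EG2}. Pushforward $A_*^T(X^T) \rightarrow A_*^T(X)$ becomes an isomorphism over the fraction field of $\Sym M$. If $X$ is smooth, so does pullback to $X^T$.

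\vspace{5 pt}

\noindent \emph{Toric varieties of polytopes} \cite[Theorem 2]{Payne}. Let $P$ be a rational polytope in $M_\R$, and $X(P)$ the associated normal toric variety. Then $A^*_T(X(P))$ is the ring of tuples $(f_x)$ in $\Sym M$, indexed by the vertices of $P$, such that for each edge $xy$ the primitive vector in the direction of that edge divides $f_x - f_y$. When $P$ is not full dimensional, this follows from the cited theorem and (\ref{trivial}).

\vspace{5 pt}

Now let $X_\alpha = (\C^n \times \C^n)/\!/_\alpha\, T'$ be the Lawrence toric variety. It is projective over the affine cone $X_0$. The functions $p_i = z_iw_i$ descend to $X_\alpha$, hence so does $\mu$, and $\M_{\alpha,\lambda}$ is the fiber of $X_\alpha$ over $\lambda$. A point $(z,w)$ is $\alpha$-semistable if and only if
\begin{equation}\label{semistable}
\alpha \in \mathrm{cone}\big(\{u_i : z_i \neq 0\} \cup \{-u_i : w_i \neq 0\}\big).
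\end{equation}

\begin{lemma}\label{reduction}
There is $\alpha' \in M'$ such that $\alpha$ and $\alpha'$ have the same semistable locus in $\mu^{-1}(\lambda)$, and $\Delta_{\alpha,\lambda} = \Delta_{\alpha',\lambda} = \Delta_{\alpha',0}$.
\end{lemma}

\noindent \emph{Proof:} Let $L \subset M'_\Q$ be the smallest subspace whose complexification contains $\lambda$. If $\mu(z,w) = \lambda$, then the cone in (\ref{semistable}) contains the span of the $u_i$ with $p_i \neq 0$, and hence contains $L$. So adding an element $\beta$ of $L \cap M'$ to $\alpha$ does not change the semistable locus in $\mu^{-1}(\lambda)$.

Let $L_I$ be the rational span of $\{u_j : j \notin I\}$. Then $I$ is in $\Delta_{\alpha,\lambda}$ if and only if $\alpha + L \subset L_I$. Choose $\beta$ so that $\alpha' = \alpha + \beta$ lies in none of the finitely many $L_I$ that fail to contain $\alpha + L$. Then the three complexes agree. \hfill $\Box$

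\vspace{10 pt}

Replacing $\alpha$ by $\alpha'$ changes neither side of Theorem \ref{main}. So we assume from now on that $\Delta_{\alpha,\lambda} = \Delta_{\alpha,0}$, and we write $\Delta$ for this complex and $\M$ for $\M_{\alpha,\lambda}$. Consider the affine space
\[
E = \Big\{x \in \R^n : \sum_i x_iu_i = \alpha\Big\},
\]
a translate of $M_\R$, with the arrangement cut out by the equations $x_i = 0$. A set $I$ belongs to $\Delta$ exactly when the flat $E_I = \{x \in E : x_i = 0 \mbox{ for } i \in I\}$ is nonempty. Since the $v_i$ span $N$, the maximal faces of $\Delta$ are the zero sets of the vertices of the arrangement.

Let $X_I \subset X_\alpha$ be the image of the semistable points with $z_i = w_i = 0$ for all $i \in I$, and let $\M_I = X_I \cap \M$. These are closed subsets.

\begin{lemma}\label{fixed}
If $I$ is a maximal face of $\Delta$, then $X_I$ is an affine space on which $T$ acts trivially, and $\M_I$ is a point. These points are distinct, and they are all of the fixed points of $\M$.
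\end{lemma}

\noindent \emph{Proof:} Suppose, more generally, that $I \in \Delta$ and $N_I = N$. By duality, the second condition says that the $u_j$ with $j \notin I$ are linearly independent. Let $x$ be the unique point of $E_I$, with positive and negative parts $x^+$ and $x^-$. For sufficiently divisible $k$, the polynomials of weight $k\alpha$ in the variables $z_j, w_j$, $j \notin I$, form a free module over $\C[p_j : j \notin I]$ with the single generator $z^{kx^+}w^{kx^-}$. Hence $X_I$ is an affine space with $T$-invariant coordinates $p_j$. The map $\mu$ identifies it with the complex span of these $u_j$, which contains $\lambda$. So $\M_I$ is a fixed point. It is equal to $\M_{I'}$, where $I'$ is the maximal face containing $I$.

If $I$ and $J$ are distinct maximal faces, then $x_j \neq 0$ for some $j \in J$. The generator above then vanishes on $X_J$ and nowhere on $X_I$, so $\M_I \neq \M_J$.

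Finally, given a fixed point of $\M$, let $T'(z,w)$ be the unique closed orbit over it in the semistable locus, and let $I = \{i : z_i = w_i = 0\}$. Then $I \in \Delta$, by (\ref{semistable}) and the equation $\mu(z,w) = \lambda$. By uniqueness, this orbit is also a $T^n$-orbit. Comparing dimensions shows that the $u_j$ with $j \notin I$ are independent. So the given point is $\M_I$. \hfill $\Box$

\section{Proof of Theorem \ref{core}}

The graph of the action degenerates at $t = 0$ to a correspondence from $X$ to $C$ that is proper over $X$. We use it in place of a retraction, in the manner of MacPherson's graph construction \cite[Section 18.1]{IT}.

For a morphism $g : Y \rightarrow X$, let
\[
\Gamma_Y = \{(y,t,x) \in Y \times \A^1 \times X : f(x) = t \cdot f(g(y))\}.
\]
The projection $\pi : \Gamma_Y \rightarrow Y \times \A^1$ is a base change of $f$, so it is proper. Let $q : \Gamma_Y \rightarrow X$ be the other projection. It maps the fiber $\Gamma_{Y,0}$ over $t = 0$ into $C$. Over $Y \times \G_m$, the map $\pi$ has the section
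\[
s(y,t) = (y, t, t \cdot g(y)),
\]
which is a closed embedding into $\pi^{-1}(Y \times \G_m)$.

Given $a \in A_k(Y)$, choose $\tilde a \in A_{k+1}(\Gamma_Y)$ restricting to $s_*(a \times [\G_m])$, and set
\[
\mathrm{sp}(a) = i_0^! \, \tilde a \in A_k(\Gamma_{Y,0}),
\]
where $i_t$ denotes the inclusion of the point $t$ in $\A^1$. Two choices of $\tilde a$ differ by a class pushed forward from $\Gamma_{Y,0}$. Such a class is killed by $i_0^!$, since the normal bundle of $i_0$ is trivial. So $\mathrm{sp}$ is well defined.

Proper pushforward, flat pullback and refined Gysin maps in the variable $Y$ commute with $s_*$, with products, with restriction to open sets, and with $i_0^!$ \cite[Proposition 1.7, Theorems 6.2 and 6.4]{IT}. In particular, each of them carries a choice of $\tilde a$ to an admissible choice for the image of $a$. Hence they commute with $\mathrm{sp}$. It follows that, for $c \in A^i(C)$, the formula
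\[
e(c) \cap a = \pi_*\big(q^*c \cap \mathrm{sp}(a)\big)
\]
defines a class $e(c) \in A^i(X)$. We claim that $e$ is inverse to restriction.

Let $b \in A^*(X)$, and consider the class $\delta = \pi_*(q^*b \cap \tilde a)$ on $Y \times \A^1$. Then
\[
i_0^! \, \delta = e(b|_C) \cap a \quad \mbox{and} \quad i_1^! \, \delta = b \cap a,
\]
the latter because $q(s(y,1)) = g(y)$. Every class on $Y \times \A^1$ is pulled back from $Y$, so $i_0^!\,\delta = i_1^!\,\delta$. Thus $e(b|_C) = b$.

Now let $c \in A^*(C)$, and suppose that $g$ factors through $C$. The monoid acts trivially on $S_0$, so $q$ maps all of $\Gamma_Y$ into $C$. We may therefore repeat the computation with $\delta = \pi_*(q^*c \cap \tilde a)$, and we find $e(c) \cap a = c \cap a$. Thus $e(c)|_C = c$.

The equivariant statement follows by applying this to $X_T \rightarrow S_T$. \hfill $\Box$

\section{Proof of Theorem \ref{main}}

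Let $R$ be the ring of tuples $(f_x)$ in $\Sym M$, indexed by the vertices of the arrangement in $E$, such that for each bounded edge $xy$ the primitive vector in the direction of that edge divides $f_x - f_y$.

This ring is $\PP^*(\Delta)$. Indeed, a primitive vector $m$ divides a polynomial if and only if the polynomial vanishes on $m^\perp$, so the conditions defining $R$ are among those defining $\PP^*(\Delta)$. Conversely, any two vertices in a flat $E_I$ are joined by a path of bounded edges in $E_I$. This holds because the closed regions of $E_I$ are pointed polyhedra, each has a connected graph, and adjacent regions share a vertex. The direction of each edge of the path annihilates $N_I$. So, for $(f_x) \in R$, the restriction $f_x|_{N_I}$ is the same for all vertices $x \in E_I$.

We will show that restriction $A^*_T(\M) \rightarrow A^*_T(\M^T)$ has image contained in $R$, has image containing $R$, and is injective.

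\begin{lemma}\label{contained}
The image of $A^*_T(\M)$ is contained in $R$.
\end{lemma}

\noindent \emph{Proof:} Let $\ell$ be the line spanned by a bounded edge, $m \in M$ its primitive direction, and $J$ the set of coordinates vanishing identically on $\ell$. The image of $(\C^*)^J$ in $T$ is the subtorus $T_J = \ker m$, which therefore acts trivially on $\M_J$.

We claim that $\M_J$ is irreducible. The vectors $p \in \C^n$ with $\sum p_iu_i = \lambda$ and $p_i = 0$ for $i \in J$ form a line, with a parametrization $p_j(s) = p_j(0) + s\<m,v_j\>$. So $\M_J$ is the image of the semistable part of the fiber product, over this line, of the families
\[
z_jw_j = p_j(s), \qquad j \notin J.
\]
If $\<m,v_j\> \neq 0$, the $j$-th family is flat, with generic fiber $\G_m$. If $\<m,v_j\> = 0$, then $x_j$ is a nonzero constant on $\ell$. In that case (\ref{semistable}) forces $z_j \neq 0$ if the constant is positive, and $w_j \neq 0$ if it is negative. So we may replace the $j$-th family by a trivial family with fiber $\G_m$. The resulting fiber product is flat over the line with irreducible generic fiber, hence is irreducible. This proves the claim.

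By (\ref{trivial}), $A^*_{T_J}(\M_J) = A^*(\M_J) \otimes \Sym M_J$. Restriction to a point kills $A^i(\M_J)$ for $i \neq 0$. On $A^0(\M_J)$ it does not depend on the point, since any two points lie in the image of a smooth connected curve. Hence the polynomials attached by a class in $A^*_T(\M)$ to any two vertices on $\ell$ agree modulo $m$. \hfill $\Box$

\begin{lemma}\label{contains}
The image of $A^*_T(\M)$ contains $R$.
\end{lemma}

\noindent \emph{Proof:} Scaling $(z,w)$ gives an action of $\G_m$ on $X_\alpha$ and an action of $\A^1$ on $X_0$, both commuting with $T$. Let $C \subset X_\alpha$ be the fiber over the vertex of $X_0$. Theorem \ref{core} gives $A^*_T(X_\alpha) \cong A^*_T(C)$.

We describe $C$ as in \cite{HS}. Modulo $p_1, \ldots, p_n$, the monomials of weight $k\alpha$ are the $z^{x^+}w^{x^-}$, for lattice points $x$ in $kE$. So the locus $p_1 = \cdots = p_n = 0$ in $X_\alpha$ is the union of the toric varieties $X(P)$, where $P$ runs over the closed faces of the arrangement, and $X(P) \cap X(Q) = X(P \cap Q)$ as sets. The nonconstant invariant monomials that do not vanish on $X(P)$ correspond to the nonzero lattice points in the recession cone of $P$. Their common zero locus in $X(P)$ is the union of the orbits of the bounded faces. Hence $C$ is the union of the $X(P)$ with $P$ bounded.

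Apply descent to $\coprod X(P) \rightarrow C$, where $P$ runs over the bounded faces. Nilpotents do not affect Chow cohomology. So a class on $C$ is a collection of classes on these $X(P)$ that agree on the $X(P \cap Q)$. By the description of $A^*_T(X(P))$ recalled in Section 1, restriction to the fixed points identifies $A^*_T(C)$ with $R$.

Thus each element of $R$ comes from a class $c \in A^*_T(X_\alpha)$. For a maximal face $I$, the subvariety $X_I$ contains both $\M_I$ and the corresponding fixed point of $C$. By Lemma \ref{fixed} we have $A^*_T(X_I) = \Sym M$, so $c$ has the same restriction to these two points. Hence $c|_\M$ restricts to the given element of $R$. \hfill $\Box$

\vspace{10 pt}

For injectivity we resolve all fibers of $\mu$ at once. The cocharacter lattice of the dense torus of $X_\alpha$ is $N \oplus \Z^n$. The coordinates $z_i$ and $w_i$ correspond to the vectors
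\[
\rho_i^+ = (v_i, e_i) \quad \mbox{and} \quad \rho_i^- = (0, e_i).
\]
The subtorus $T$ has lattice $N \oplus 0$, and $p_i$ is the character $e_i^*$. The fan of $X_\alpha$ subdivides the full-dimensional cone spanned by all of the $\rho_i^\pm$, and each of its cones is spanned by some of these vectors.

First refine this fan to a simplicial fan, by star subdivisions along its rays, and call the resulting variety $X'$. Then resolve $X'$ in the usual way. That is, repeatedly take star subdivisions along nonzero lattice points that are combinations of the primitive generators of a cone with coefficients in $[0,1)$ \cite[Section 11.1]{CLS}. We obtain projective birational toric morphisms
\[
\tilde X \rightarrow X' \rightarrow X_\alpha
\]
with $\tilde X$ smooth. Let $\tilde \M$ be the fiber of $\tilde X$ over $\lambda$.

\begin{lemma}\label{free}
The scheme $\tilde \M$ is smooth of pure dimension $2d$, and $A_*^T(\tilde\M)$ is a free module over $\Sym M$.
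\end{lemma}

\noindent \emph{Proof:} Let $\sigma$ be a maximal cone in the fan of $X'$. Its generators form a basis of $N_\Q \oplus \Q^n$. So there is a set $B$, with $\{v_i : i \in B\}$ a basis of $N_\Q$, such that the generators are $\rho_i^+$ and $\rho_i^-$ for $i \in B$, and one vector $\rho_j \in \{\rho_j^+, \rho_j^-\}$ for each $j \notin B$. Let $\tau$ be the face spanned by the $\rho_i^\pm$ with $i \in B$. We have a splitting
\[
N \oplus \Z^n = (N \oplus \Z^B) \oplus \bigoplus_{j \notin B} \Z\rho_j .
\]
Hence the affine chart of $\sigma$ is $Y_\sigma \times \A^{n-d}$. Here $Y_\sigma$ is the toric variety of $\tau$ in $N \oplus \Z^B$, and the coordinates on $\A^{n-d}$ are the $p_j$ with $j \notin B$.

The coefficient of $\rho_j$ in any lattice point is an integer. By induction, then, every point of $\sigma$ used in the resolution lies in $\tau$. So the preimage of the chart in $\tilde X$ is $\tilde Y_\sigma \times \A^{n-d}$, where $\tilde Y_\sigma$ is a smooth toric variety projective over $Y_\sigma$. The $p_i$ with $i \in B$ are functions on $\tilde Y_\sigma$, and the $u_j$ with $j \notin B$ are a basis of $M'_\C$. Therefore the first projection and $\mu$ give an isomorphism
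\begin{equation}\label{product}
\tilde Y_\sigma \times \A^{n-d} \cong \tilde Y_\sigma \times M'_\C.
\end{equation}
In particular, $\tilde\M$ is covered by open sets isomorphic to the $\tilde Y_\sigma$, which proves the first assertion.

No proper face of $\tau$ has linear span containing $N$, so $Y_\sigma$ has a single $T$-fixed point. The $T$-fixed locus in $Y_\sigma \times \A^{n-d}$ is thus the closure there of the orbit of $\tau$. It is the image of a section of $\mu$, so it is closed in $X'$. Hence $\sigma$ is the only maximal cone containing $\tau$, and the fixed loci of different charts are disjoint. It follows that
\[
\tilde\M^T = \coprod_\sigma \tilde Y_\sigma^T .
\]
The components of $\tilde Y_\sigma^T$ are smooth projective toric varieties, and together they contain all fixed points of the dense torus of $\tilde Y_\sigma$. The Chow group of a smooth projective toric variety is free, of rank equal to its number of fixed points. So $A_*(\tilde\M^T)$ is free of rank $r$, where $r$ is the number of maximal cones in the fan of $\tilde X$. By localization, $A_*^T(\tilde\M)$ has rank $r$ over $\Sym M$. It now suffices to show that it is generated by $r$ elements.

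Consider
\[
W = \{(y,s) \in \tilde X \times \A^1 : \mu(y) = s\lambda\}.
\]
It is smooth, by (\ref{product}), and projective over $X_0 \times \A^1$. Let $K = \G_m$ act on $W$ by scaling $w$ and $s$. The fixed locus of $T \times K$ on $W$ is $\coprod_\sigma \tilde Y_\sigma^{T \times K}$. By the same count as before, its Chow group is free of rank $r$.

The action $(z,w,s) \mapsto (tz,tw,t^2s)$ comes from a one-parameter subgroup of $T \times K$, and it contracts $X_0 \times \A^1$ to its vertex. So does any one-parameter subgroup $\gamma$ in a nearby direction, and we choose $\gamma$ with $W^\gamma = W^{T \times K}$. Every point of $W$ has a limit under $\gamma$. The Bia\l ynicki-Birula decomposition \cite{BB} therefore gives a filtration of $W$ by closed $T$-invariant subsets whose successive differences are affine bundles over the components of $W^{T \times K}$. Flat pullback to an affine bundle is surjective \cite[Proposition 1.9]{IT}. The exact sequence for a closed subset and its complement then shows that $A_*^T(W)$ is generated by $r$ elements over $\Sym M$.

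Finally, the action of $K$ identifies the open set $s \neq 0$ in $W$ with $\tilde\M \times \G_m$, compatibly with $T$. So $A_*^T(W)$ surjects onto $A_*^T(\tilde\M \times \G_m)$, which is isomorphic to $A_*^T(\tilde\M)$ up to a shift in degree. \hfill $\Box$

\vspace{10 pt}

\noindent \emph{Proof of Theorem \ref{main}:} By Lemmas \ref{contained} and \ref{contains}, the image of restriction is $R = \PP^*(\Delta)$. Suppose that $c \in A^*_T(\M)$ vanishes at each fixed point. Then its pullback $\tilde c$ to $\tilde\M$ vanishes on $\tilde\M^T$. Since $\tilde\M$ is smooth, localization shows that $\tilde c$ is a torsion element of the $\Sym M$-module $A^*_T(\tilde\M) \cong A_*^T(\tilde\M)$. By Lemma \ref{free}, $\tilde c = 0$. The map $\tilde\M \rightarrow \M$ is a base change of a proper birational toric morphism, so descent gives $c = 0$. \hfill $\Box$

\begin{remark}\emph{In degree one, an element of $R$ assigns a vector in $M$ to each vertex of the arrangement, in such a way that the vectors at two vertices on a line differ by a vector parallel to that line. So $A^1_T(\M)$ is the group of integral parallel redrawings of the arrangement.}
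\end{remark}

\begin{remark}\emph{When $\lambda = 0$, Theorem \ref{core} applies directly to $\M_{\alpha,0} \rightarrow \M_{0,0}$, whose core is again $C$. For a complete scheme on which a torus acts with finitely many orbits, Chow cohomology is dual to Chow homology \cite{FMSS}. So the ordinary Chow cohomology is given by $A^k(\M_{\alpha,0}) \cong \Hom(A_k(C), \Z)$.}
\end{remark}

\section{Cohomology of affine bundles}

An affine bundle is a morphism that is Zariski locally a projection with fiber $\A^r$. We put no condition on the transition functions. Payne showed, using the cycle class map, that an equivariant affine bundle with separated total space over a complex toric prevariety induces an isomorphism on $A^*_T$ \cite[Theorem 5]{Payne}. The hypotheses on the base, the total space and the field can all be dropped.

\begin{theorem}\label{bundles}
If $p : V \rightarrow X$ is an affine bundle, then $p^* : A^*(X) \rightarrow A^*(V)$ is an isomorphism. If $p$ is equivariant for a split torus $T$, the same holds for $A^*_T$.
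\end{theorem}

\noindent \emph{Proof:} For $Y \rightarrow X$, let $p_Y : V_Y \rightarrow Y$ be the pulled back bundle. Flat pullback
\[
p_Y^* : A_k(Y) \rightarrow A_{k+r}(V_Y)
\]
is an isomorphism \cite[Theorem 8.3]{Gillet}; see also \cite[Proposition 8.6]{Rost}. Given $c \in A^i(V)$, define operators $c'$ by
\[
p_Y^*(c' \cap a) = c \cap p_Y^*a.
\]
The isomorphisms $p_Y^*$ commute with proper pushforward, flat pullback and refined Gysin maps, so $c'$ is a class in $A^i(X)$. If $c = p^*b$, then $c' = b$, because $b$ commutes with flat pullback. Hence $p^*$ is injective.

To see that $p^*c' = c$, let $g : Y \rightarrow V$ be any morphism, and regard $Y$ as a scheme over $X$. Then $g$ determines a section $s : Y \rightarrow V_Y$. As a section of a smooth separated morphism, $s$ is a regular embedding, and $s^!p_Y^*$ is the identity \cite[Proposition 6.5]{IT}. The composition of $s$ with $V_Y \rightarrow V$ is $g$, and $c$ commutes with $s^!$. Therefore
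\[
c' \cap a = s^!p_Y^*(c' \cap a) = s^!(c \cap p_Y^*a) = g^*c \cap a,
\]
as required.

In the equivariant case, $V_T \rightarrow X_T$ is an affine bundle, since $U \rightarrow U/T$ is Zariski locally trivial. The first statement applies to it. \hfill $\Box$

\begin{thebibliography}{FMSS}

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BD]{BD} R. Bielawski and A. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem[BP]{BP} T. Braden and N. Proudfoot, \emph{The hypertoric intersection cohomology ring}, Invent. Math. \textbf{177} (2009), 337--379.

\bibitem[Br]{Brion} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

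\bibitem[EG1]{EG1} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EG2]{EG2} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem[ER]{ER} D. Edidin and R. Richey, \emph{The cone theorem and the vanishing of Chow cohomology}, arXiv:2002.00083.

\bibitem[Fu]{IT} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem[Gi]{Gillet} H. Gillet, \emph{Riemann-Roch theorems for higher algebraic $K$-theory}, Adv. Math. \textbf{40} (1981), 203--289.

\bibitem[Go]{Gonzales} R. Gonzales, \emph{Equivariant operational Chow rings of $T$-linear schemes}, arXiv:1304.3645.

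\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[HH]{HH} M. Harada and T. Holm, \emph{The equivariant cohomology of hypertoric varieties and their real loci}, Comm. Anal. Geom. \textbf{13} (2005), 527--559.

\bibitem[HRV]{HRV} T. Hausel and F. Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015), 113--156.

\bibitem[HS]{HS} T. Hausel and B. Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[Ki]{Kimura} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992), 285--302.

\bibitem[Ko]{Konno} H. Konno, \emph{Cohomology rings of toric hyperk\"ahler manifolds}, Internat. J. Math. \textbf{11} (2000), 1001--1026.

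\bibitem[Pa]{Payne} S. Payne, \emph{Equivariant Chow cohomology of toric varieties}, Math. Res. Lett. \textbf{13} (2006), 29--41; arXiv:math/0506376.

\bibitem[PW]{PW} N. Proudfoot and B. Webster, \emph{Intersection cohomology of hypertoric varieties}, J. Algebraic Geom. \textbf{16} (2007), 39--63.

\bibitem[Ro]{Rost} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\end{thebibliography}

\end{document}
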